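\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,margin=2cm]{geometry}
\newcommand\GF{\operatorname{GF}}
\newcommand\Z{\mathbb Z}
\newcommand\X{\mathcal X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label=\rm(\roman*),itemsep=0pt}
\title{Intertwining pivot-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that for every set $T$ of vertices of a graph $G$, there is a pivot-minor of $G$ that has the same pivot-minors on $T$ as $G$ and whose size is bounded by a function of $|T|$. This proves the intertwining conjecture for pivot-minors of Lee and Oum (2021). The main step is a structure theorem: if no vertex of $G$ can be removed in both possible ways while keeping a fixed pivot-minor, then $G$ is pivot-equivalent to a graph of bounded lettericity. This extends the Unique Linkage Theorem of Robertson and Seymour to pivot-minors.
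\end{abstract}

\section{Introduction}
Geelen and Oum~\cite{GO} proved that for any two graphs, only finitely many graphs are vertex-minor-minimal subject to containing both. Lee and Oum~\cite{LO} conjectured the same for pivot-minors. They proved one consequence of their conjecture: a large graph has a vertex that can be removed by a pivot-minor operation without changing either of two prescribed connectivities. We prove the conjecture itself.

We first fix the terminology. Graphs are simple, and are finite unless we say otherwise. We write $G*v$ for the graph obtained from $G$ by complementing the subgraph induced on the neighbors of $v$. \emph{Pivoting} an edge $uv$ produces $G\wedge uv=G*u*v*u$, and graphs related by a sequence of pivots are \emph{pivot-equivalent}. A \emph{pivot-minor} of $G$ is an induced subgraph of a graph pivot-equivalent to $G$; its vertices keep their names. Up to pivot-equivalence, the two ways to remove a vertex $v$ give $G\setminus v$ and $G/v=G\wedge uv\setminus v$, where $u$ is any neighbor of $v$. If $v$ is isolated, then $G/v=G\setminus v$. An \emph{intertwine} of graphs $H_1,\ldots,H_r$ is a graph that has a pivot-minor isomorphic to each $H_i$, while none of its pivot-minors with fewer vertices does.

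\begin{conjecture}[Lee and Oum~\cite{LO}]\label{conj}
Up to isomorphism, any two graphs have finitely many intertwines.
\end{conjecture}

Our main theorem is a stronger statement, in which the vertices are prescribed.

\begin{theorem}\label{thm:main}
For every $t$ there is $n$ with the following property. If $G$ is a graph and $T$ is a set of at most $t$ of its vertices, then $G$ has a pivot-minor $G'$ with at most $n$ vertices such that every pivot-minor $H$ of $G$ with $V(H)\subseteq T$ is a pivot-minor of $G'$.
\end{theorem}

Taking $T$ to be the union of the vertex sets of copies of $H_1,\ldots,H_r$ gives the first sentence of the following corollary. The second follows because an excluded pivot-minor for a union of two classes is an intertwine of excluded pivot-minors for the two classes.

\begin{corollary}
Any finite list of graphs has finitely many intertwines up to isomorphism, and so Conjecture~\ref{conj} is true. If two pivot-minor-closed classes each have finitely many excluded pivot-minors, then so does their union.
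\end{corollary}

Theorem~\ref{thm:main} comes from a description of the graphs that only just contain a given pivot-minor. A possibly infinite graph is a \emph{$k$-letter graph}~\cite{Pet} if its vertices can be linearly ordered and labeled by $k$ letters so that, for $u$ before $v$, the adjacency of $u$ and $v$ depends only on the ordered pair of their letters. The least such $k$ is the \emph{lettericity}. A finite $k$-letter graph has linear rank-width at most $k$.

\begin{theorem}\label{thm:fragile}
For every $t$ there is $k$ with the following property. Let $H$ be a pivot-minor of $G$ with $|V(H)|\le t$. Then at least one of the following holds:
\begin{enumerate}
\item For some $v\in V(G)-V(H)$, both $G\setminus v$ and $G/v$ have $H$ as a pivot-minor.
\item $G$ is pivot-equivalent to a $k$-letter graph.
\end{enumerate}
\end{theorem}

For graphs of bounded rank-width, Conjecture~\ref{conj} follows from the well-quasi-ordering theorem of Oum~\cite{Oum08}. Huynh and van Zwam~\cite{HvZ} intertwined one minor with one connectivity in matroids over a finite field. The analog of the conjecture for graph minors follows from the Graph Minor Theorem~\cite{RS20}, and the analog for binary matroids follows from the well-quasi-ordering theorem announced by Geelen, Gerards, and Whittle~\cite{GGW}. For general matroids it is false; see Bonin~\cite{Bonin}.

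Theorem~\ref{thm:fragile} is a pivot-minor version of the Unique Linkage Theorem of Robertson and Seymour~\cite{RS21}, for which explicit bounds were recently given in~\cite{CGKTW}. We recover their theorem at the end of the paper. Barabash, Geelen, McCarty, McFarland, and Wollan~\cite{BGMMW} proposed a related statement for vertex-minors, and proved a version of it for apex circle graphs.

Our proof uses neither a grid theorem nor a structure theorem for excluded minors. It passes to an infinite graph and studies the pairs of ultrafilters along which two limits do not commute, so it gives no explicit bounds. Double limits and successive generic choices are borrowed from model theory. The last step is inspired by the rerouting of linkages on surfaces~\cite{GHR,Mazoit}, and the division into a branching case and a surface-like case was suggested by the Rips machine for systems of isometries.

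Section~\ref{sec:pre} reduces the problem to a statement on colored graphs. Section~\ref{sec:germs} shows that a counterexample yields an infinite path of ultrafilters. Section~\ref{sec:plays} develops a game on such paths, and Section~\ref{sec:near} uses it to show that they cannot branch. Section~\ref{sec:bands} shows that they cannot exist at all. Section~\ref{sec:final} proves Theorems~\ref{thm:main} and~\ref{thm:fragile}.

\section{Preliminaries}\label{sec:pre}
\paragraph{Pivoting a set}
Let $A$ be the adjacency matrix of $G$ over $\GF(2)$, and write $A[X]=A[X,X]$. If $A[X]$ is nonsingular (this includes $X=\emptyset$), let $G\wedge X$ be the graph whose adjacency matrix is the principal pivot transform of $A$ on $X$. We use the following standard facts; see~\cite{Oum05,Oum12}.
\begin{enumerate}[label=\rm(P\arabic*)]
\item The graphs pivot-equivalent to $G$ are the graphs $G\wedge X$, and $(G\wedge X)\wedge Y=G\wedge(X\triangle Y)$.
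\item If $T\cap X=\emptyset$, then $(G\wedge X)[T]$ has adjacency matrix $A[T]+A[T,X]A[X]^{-1}A[X,T]$.
\item $(G\wedge X)\setminus v$ is pivot-equivalent to $G\setminus v$ if $v\notin X$, and to $G/v$ if $v\in X$.
\end{enumerate}

\paragraph{Words and letter graphs}
Higman's lemma~\cite{Higman} says that words over a finite alphabet are well-quasi-ordered by the subsequence relation. Hence so are tuples of words of a fixed arity, compared coordinatewise.

\begin{lemma}[Petkov\v sek~\cite{Pet}; see also~\cite{AKLZ}]\label{lem:pet}
For each $k$, the class of finite $k$-letter graphs has finitely many minimal forbidden induced subgraphs.
\end{lemma}

\paragraph{Rigid colorings}
Let $W$ be a finite vector space over $\GF(2)$. A \emph{$W$-colored graph} is a possibly infinite graph $G$ with a map $c:V(G)\to W-\{0\}$. A \emph{null function} is a nonzero function $\lambda:V(G)\to W$ of finite support such that
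\[
c(v)+\sum_u A(v,u)\lambda(u)=0\ \text{ whenever }\lambda(v)\ne0,\qquad\text{and}\qquad\sum_v c(v)\otimes\lambda(v)=0 .
\]
The colored graph is \emph{rigid} if it has no null function.

\begin{lemma}\label{lem:null}
Let $T\subseteq V(G)$, and color each vertex $v$ of $G\setminus T$ by $(A[v,T],1)\in\GF(2)^{|T|+1}$. If $G\setminus T$ is not rigid, then there is a nonempty $X\subseteq V(G)-T$ such that $A[X]$ is nonsingular and $(G\wedge X)[T]=G[T]$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a null function with support $Y$. Let $C$ and $M$ be the matrices with rows $c(v)$ and $\lambda(v)$ for $v\in Y$. Then $A[Y]M=C\neq0$ and $M^{\sf T}C=0$. Let $X\subseteq Y$ index a basis of the columns of $A[Y]$. Then $X\ne\emptyset$, and $A[X]$ is nonsingular by symmetry. Write $C=A[Y,X]M'$, and let $C_X$ consist of the rows of $C$ in $X$. We have
\[
C_X^{\sf T}A[X]^{-1}C_X=C_X^{\sf T}M'=M^{\sf T}A[Y,X]M'=M^{\sf T}C=0,
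\]
and (P2) applies.
\end{proof}

Most of the paper is devoted to the following theorem.

\begin{theorem}\label{thm:rigid}
For every $W$ there is $k$ such that every finite rigid $W$-colored graph is a $k$-letter graph.
\end{theorem}

\section{Lemmas on germs}\label{sec:germs}
From here through Proposition~\ref{prop:noline}, $G$ is an infinite rigid $W$-colored graph with vertex set $V$. Let $\overline V$ be the compact space of ultrafilters on $V$, with vertices identified with principal ultrafilters. A \emph{germ} is a non-principal ultrafilter, and $\Omega$ is the closed set of germs. We say that $p$ is \emph{in} $X\subseteq V$ if $X\in p$. For $p,q\in\overline V$, let
\[
c(p)=\lim_{u\to p}c(u),\qquad b(p,q)=\lim_{u\to p}\lim_{v\to q}A(u,v),\qquad \omega(p,q)=b(p,q)+b(q,p).
\]
The functions $c$ and $b(\cdot,q)$ are continuous, and $\omega(p,q)=0$ if $p$ or $q$ is a vertex. Two germs are \emph{adjacent} if $\omega(p,q)=1$. This makes $\Omega$ a graph. A \emph{line} is a sequence $y\in\Omega^\Z$ such that $y_i$ and $y_j$ are adjacent exactly when $|i-j|=1$.

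A \emph{cell} is a member of the Boolean algebra generated by the finite sets, the color classes, and the sets $\{u\in V:b(u,r)=1\}$ for $r\in\overline V$. A \emph{cell of $p$} is a cell that $p$ is in. Germs $p$ and $p'$ are \emph{twins} if they have the same cells, that is, if $c(p)=c(p')$ and $b(p,\cdot)=b(p',\cdot)$. In that case also $b(\cdot,p)=b(\cdot,p')$, so twins have the same neighbors. In particular, no two germs of a line are twins.

Let $P$ be a finite set of germs, and suppose that finitely many vertices have been chosen. Each $p\in P$ has a cell all of whose vertices $v$ are new, have color $c(p)$, and satisfy $b(v,q)=b(p,q)$ for all $q\in P$ and $A(u,v)=b(u,p)$ for all chosen $u$. We call such a vertex \emph{generic} for $p$. If we choose generic vertices in successive rounds, then $A(u,v)=b(p,q)$ whenever $u$ was chosen for $p$ in an earlier round than $v$ was chosen for $q$.

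Suppose that no two members of $P$ are twins. A \emph{chart} for $P$ consists of disjoint monochromatic cells $X_p$ of the germs $p\in P$ and a linear order $\prec$ on their union $X$ such that
\[
A(u,v)=b(p,q)\qquad\text{whenever } u\in X_p,\ v\in X_q,\text{ and } u\prec v.
\]

\begin{lemma}\label{lem:chart}
Every such set $P$ has a chart, and $b(p,p)=0$ for every germ $p$.
\end{lemma}
\begin{proof}
Given disjoint monochromatic cells $X_p$, draw an arc from $u\in X_p$ to $v\in X_q$ if $A(u,v)\ne b(p,q)$, allowing loops. If there is no directed cycle, then $b(p,p)=0$, and a linear order in which all arcs go backward gives a chart. So suppose that every choice of cells gives a directed cycle.

A shortest directed cycle has no other arcs between its vertices. If its length is at least $3$, then its vertices $u\in X_p$ and $v\in X_q$ are consecutive exactly when $\omega(p,q)=1$. So it has at most two vertices in each $X_p$. Since cells can be intersected, there is a single sequence $p_1,\ldots,p_k$ such that every choice of cells contains such a cycle with $i$th vertex in $X_{p_i}$.

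Let $B=(b(p_i,p_j))$, let $\mathbf c=(c(p_i))\in W^k$, and let $\Pi$ be the permutation matrix of the cycle. Choosing generically, we find disjoint $k$-tuples $Z_1,Z_2,\ldots$ of vertices with colors $\mathbf c$ such that $A[Z_a]=B+\Pi$ and $A[Z_a,Z_{a'}]=B$ for $a<a'$. Define $s_a\in W^k$ by $s_0=0$ and $\Pi s_a=\mathbf c+\Pi^{\sf T}s_{a-1}$. This iterates a permutation of $W^k$, so $s_m=0$ for some $m\geq1$. Let $\lambda$ equal $s_{a-1}+s_a$ on $Z_a$ for $a\le m$, and $0$ elsewhere. As $B+\Pi$ is symmetric, the value of $c+A\lambda$ on $Z_a$ is
\[
\mathbf c+B^{\sf T}s_{a-1}+(B+\Pi)(s_{a-1}+s_a)+Bs_a=\mathbf c+\Pi^{\sf T}s_{a-1}+\Pi s_a=0.
\]
Also $\sum_v c(v)\otimes\lambda(v)=0$ since $s_m=0$, and $s_1\ne0$. So $\lambda$ is a null function, a contradiction.
\end{proof}

For an ultrafilter $q$ in a chart, let $q^\circ$ be the germ $p\in P$ such that $q$ is in $X_p$. The \emph{position} of $q$ is the family of initial segments of $X$ that $q$ is in. We say that $q$ is \emph{earlier} than $r$ if $q$ is in an initial segment that $r$ is not in. This linearly orders the positions. A germ $q$ is \emph{rising} if it is in the initial segment $L_q=\{u\in X: q\text{ is in }\{v:v\succ u\}\}$, and \emph{falling} otherwise; this depends only on its position. The definitions give
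\begin{equation}\label{eq:chart}
\begin{aligned}
b(q,r)=b(r,q)&=b(q^\circ,r^\circ)&&\text{if $q$ is earlier than $r$,}\\
b(q,r)&=b(q^\circ,r^\circ)&&\text{if $q,r$ are rising germs with the same position,}\\
b(q,r)&=b(r^\circ,q^\circ)&&\text{if $q,r$ are falling germs with the same position.}
\end{aligned}
\end{equation}
Thus germs $q,r$ in a chart are adjacent if and only if they have the same position and $q^\circ,r^\circ$ are adjacent. Adjacent members of $P$ are rising.

\begin{lemma}\label{lem:top}
The following hold:
\begin{enumerate}
\item Adjacency is a closed relation. If a closed set $Y\subseteq\overline V$ contains no neighbor of a germ $p$, then $p$ has a cell $N$ such that $b(q,r)=b(r,q)=b(p,r)$ for all $q\in\overline V$ in $N$ and all $r\in Y$.
\item Every germ has finitely many neighbors up to twins.
\item The lines form a closed subset of $\Omega^\Z$. If $\Omega$ has an infinite induced path, then it has a line.
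\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\omega(p,r)=0$, then $A$ is constant on $N_r\times R_r$ for some cell $N_r$ of $p$ and some $R_r\in r$. This is clear if $r$ is a vertex. Otherwise use a chart for $\{p,r\}$, or for $\{p\}$ if they are twins. Both assertions follow, the second by compactness.

(ii) Let $q$ be a neighbor of $p$. For each $r\in\overline V$ there are a cell $Q_r$ of $q$ and a set $R_r\in r$ such that $b(q',r')=b(q,r')$ for all neighbors $q'$ of $p$ in $Q_r$ and all $r'$ in $R_r$. This is clear if $r$ is a vertex. Otherwise use a chart for representatives of the twin classes of $p,q,r$: there $q$ and $q'$ both have the position of $p$, and \eqref{eq:chart} applies. By compactness, $q$ has a cell in which all neighbors of $p$ are twins of $q$. The neighbors of $p$ form a compact set, so (ii) follows.

(iii) Suppose that $(y_{-r},\ldots,y_r)$ is a limit of induced paths. Consecutive terms are adjacent by (i). Take a chart for representatives of the terms, and an induced path $(y'_i)$ with each $y_i'$ in the same part as $y_i$. All $y'_i$ have the same position, so $\omega(y_i,y_j)=\omega(y_i',y_j')$. Hence the limit is an induced path. For the last assertion, take a cluster point of the shifts of the infinite path.
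\end{proof}

\begin{lemma}\label{lem:tight}
Let $P$ be a finite connected set of at least two germs, no two of which are twins. Then $P$ has a chart with the following property. For any cells $N_p$ of the germs $p\in P$, there is an interval $U$ of $(X,\prec)$ such that all twins of members of $P$ are in $U$, and $U\cap X_p\subseteq N_p$ for all $p\in P$.
\end{lemma}
\begin{proof}
For each $p\in P$ fix a neighbor $p'\in P$. By Lemma~\ref{lem:top}(ii), we may shrink a chart so that every neighbor of $p'$ in $X_p$ is a twin of $p$. All members of $P$ and their twins have one rising position; let $L=L_p$. We claim that $U=\{u\in L:u\succ a\}$ works for some $a\in L$. Otherwise, for some $p$, the nested sets $\{u\in (L\cap X_p)-N_p:u\succ a\}$ are all nonempty, and so they belong to a germ $q$. This germ has the position of $p$, so it is adjacent to $p'$ and is a twin of $p$. But it is not in $N_p$.
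\end{proof}

\begin{lemma}\label{lem:noline}
If $\Omega$ has no line, then $G$ is a $k$-letter graph for some finite $k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:top} and K\H onig's lemma, every component of $\Omega$ is finite up to twins. We claim that each germ $p$ is in a set $U$ such that $G[U]$ has finite lettericity and $A[U,V-U]$ has finitely many distinct rows. If $p$ has no neighbor, apply Lemma~\ref{lem:top}(i) with $Y=\overline V$. Otherwise let $P$ represent the twin classes of its component, and take the chart from Lemma~\ref{lem:tight}. For $q\in P$, obtain $N_q$ from Lemma~\ref{lem:top}(i), where $Y$ consists of the ultrafilters in $V-X$. For the resulting interval $U$, all vertices of $U\cap X_q$ have the same row in $A[U,V-U]$. This proves the claim.

By compactness, finitely many such sets $U_1,\ldots,U_m$ cover all but finitely many vertices. List $U_1$, $U_2-U_1$, and so on, each in its own order, and then the remaining vertices. Refining the letters by the rows and columns of the matrices $A[U_i,V-U_i]$ proves the lemma.
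\end{proof}

\section{Lemmas on plays}\label{sec:plays}
A \emph{state} is a function $\xi:\Omega\to W$, and a \emph{flow} is a state of finite support. A flow $\Lambda$ is \emph{balanced} if $\sum_p c(p)\otimes\Lambda(p)=0$. We define the states
\[
\partial\Lambda(p)=\sum_q\omega(p,q)\Lambda(q),\qquad \xi^-_\Lambda(p)=c(p)+\sum_q b(p,q)\Lambda(q),\qquad \xi^+_\Lambda=\xi^-_\Lambda+\partial\Lambda .
\]
Note that $\xi^-_\Lambda$ is continuous. A \emph{move} $(p,\lambda)$, with $\lambda\in W$, is allowed when $\xi(p)=0$, and adds $\lambda$ to the value of each neighbor of $p$. Repeating a move undoes it. A \emph{play} is a finite sequence of moves, and its \emph{flow} assigns to each $p$ the sum of the elements $\lambda$ used at $p$. A play with flow $\Lambda$ adds $\partial\Lambda$ to the state.

\begin{lemma}\label{lem:noplay}
If $\Lambda$ is a nonzero balanced flow, then no play starting from $\xi^-_\Lambda$ has flow $\Lambda$.
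\end{lemma}
\begin{proof}
Suppose that $(p_1,\lambda_1),\ldots,(p_m,\lambda_m)$ is such a play. Choose $v_1,\ldots,v_m$ successively, with $v_i$ generic for $p_i$. Since $b(p_j,p_j)=0$,
\[
c(v_j)+\sum_{i}A(v_j,v_i)\lambda_i=c(p_j)+\sum_i b(p_j,p_i)\lambda_i+\sum_{i<j}\omega(p_j,p_i)\lambda_i .
\]
The right side is the value of $p_j$ just before the $j$th move, which is $0$. So $v_i\mapsto\lambda_i$ is a null function.
\end{proof}

Let $\Gamma=W_0*W_1$ be the free product of two copies of $W$. For $\lambda\in W$ and $i\in\Z$, let $[\lambda]_i$ be the copy of $\lambda$ in $W_{i\bmod2}$. The coordinates of the natural map $\Gamma\to W_0\times W_1$ are the \emph{even sum} and the \emph{odd sum}. Its kernel is $\Gamma'=[\Gamma,\Gamma]$, and we put $\Gamma''=[\Gamma',\Gamma']$.

The \emph{word} of a finitely supported $\eta:\Z\to W$ is $w(\eta)=\prod_i[\eta(i)]_i$, in increasing order of $i$. Given a line $y$ and a finite interval $I$, we regard a state as a function on $I$ through $i\mapsto\xi(y_i)$, and write $w_I(\xi)$ for its word. A flow or play is \emph{inside} $I$ if it uses only germs $y_i$ with $i-1,i+1\in I$. The map $\partial$ is a bijection from the flows inside $I$ to the functions on $I$ whose even and odd sums are zero.

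\begin{lemma}\label{lem:word}
A play inside $I$ preserves $w_I$. If $w_I(\xi)=w_I(\xi')$, then a play inside $I$ takes $\xi$ to a state that agrees with $\xi'$ on $I$. Hence, if $\Lambda$ is inside $I$ and $w_I(\xi+\partial\Lambda)=w_I(\xi)$, then some play from $\xi$ has flow $\Lambda$.
\end{lemma}
\begin{proof}
A move changes three consecutive values $\mu,0,\mu'$ into $\mu+\lambda,0,\mu'+\lambda$, which preserves the word. Taking $\lambda=\mu'$ shifts a letter to the left. Repeating this, we reach a state whose nonzero values on $I$ are consecutive and begin at the first or second index. By the normal form for free products, this function on $I$ is determined by its word. Since moves are reversible, the second assertion follows. The third follows from the injectivity of $\partial$.
\end{proof}

Next we see what germs off a line add to this. For a germ $z$ not on $y$, let $\nu_z(i)=\omega(z,y_i)$. This function has finite support by Lemma~\ref{lem:top}(ii). Let $\pi_z:\Z\to\GF(2)$ be the function that vanishes for all large $i$ and satisfies $\pi_z(i-1)+\pi_z(i+1)=\nu_z(i)$. For any germ $z'$, put
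\[
\kappa(z,z')=\omega(z,z')+\sum_i\pi_z(i)\,\omega(y_i,z').
\]
Then $\kappa(z,y_j)=0$ for all $j$. Let $E$ be a finite set of germs not on $y$, and let $I$ be an interval whose interior contains the support of $\nu_z$ for each $z\in E$. The \emph{offset} of a state $\xi$ on $I$ is the vector $\theta\in W^E$ given by
\[
\theta_z=\xi(z)+\sum_{i\in I}\pi_z(i)\,\xi(y_i).
\]
Adding $\partial\Lambda$ for a flow $\Lambda$ inside $I$ does not change it. A move $(z',\lambda)$ with $z'\in E$ adds $\kappa(z,z')\lambda$ to $\theta_z$.

Given $\theta\in W^E$, we define a digraph on $W^E$ with labels in $\Gamma$. For each $\phi\in W^E$, $z\in E$, $\lambda\in W$, and each finitely supported $\eta:\Z\to W$ with
\begin{equation}\label{eq:arc}
\sum_i\pi_z(i)\eta(i)=\theta_z+\sum_{z'\in E}\kappa(z,z')\phi_{z'},
\end{equation}
there is a \emph{$z$-arc} from $\phi$ to $\phi+\lambda\mathbf 1_z$ with label $w(\eta+\lambda\nu_z)\,w(\eta)^{-1}$. The label of a walk is the product of the labels of its arcs, with later arcs on the left. Let $K(y,E,\theta)$ be the set of labels of closed walks at $0$.

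For a normal subgroup $K$ of $\Gamma'$, let $C(K)=\{g\in\Gamma: g^{-1}fg\in Kf\text{ for all }f\in\Gamma'\}$. This is a subgroup of $\Gamma$, and $\Gamma'\subseteq C(K)$ implies $\Gamma''\subseteq K$.

\begin{lemma}\label{lem:junction}
Let $K=K(y,E,\theta)$. Then the following hold:
\begin{enumerate}
\item $K$ is a normal subgroup of $\Gamma'$, and $C(K)$ contains the label of every arc reachable from $0$.
\item Let $\xi$ be a state that has offset $\theta$ on $I$ and vanishes infinitely often on both tails of $y$. If $\Lambda$ is inside $I$ and $w_I(\xi+\partial\Lambda)\in Kw_I(\xi)$, then some play from $\xi$ has flow $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Replacing $\eta$ by $\eta+\lambda\nu_z$ reverses an arc and inverts its label, so $K$ is a group. Along a closed walk the elements $\lambda$ used for each $z$ sum to zero, so $K\subseteq\Gamma'$. Far to the left, $\pi_z$ depends only on parity. So writing a word $f\in\Gamma'$ far to the left in $\eta$ preserves \eqref{eq:arc}, and it conjugates the label by $f$. Thus, if a walk from $0$ has label $g$, then a walk with the same ends has label $fgf^{-1}$. It follows that $K$ is normal in $\Gamma'$ and that $g\in C(K)$. The label of a reachable arc is a quotient of two such labels.

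(ii) First assume that $\xi$ vanishes on $y$ outside $I$; we then take words and offsets on all of $\Z$. Suppose that the current state has word $g$ and that the flow on $E$ so far is $\phi$. Consider an arc leaving $\phi$, given by $z$, $\lambda$, and $\eta$. By Lemma~\ref{lem:word}, moves on $y$ lead to a state that consists of $\eta$ followed, far to the right, by a word for $w(\eta)^{-1}g$. By \eqref{eq:arc}, $z$ now has value $0$. The move $(z,\lambda)$ multiplies the word on the left by the label of the arc.

By following a suitable closed walk and applying Lemma~\ref{lem:word} once more, we reach a state that agrees with $\xi+\partial\Lambda$ on $y$. The flow of this play vanishes on $E$, and therefore equals $\Lambda$.

In general, construct this play for the state obtained from $\xi$ by erasing its values on $y$ outside $I$. The play involves only $E$ and a finite interval $I^+\supseteq I$. Since $\xi$ has infinitely many zeros on both tails, Lemma~\ref{lem:word} gives moves at distance at least $2$ from $I$ that make it vanish on $I^+-I$. These moves do not affect $I$ or $E$. Make them, perform the play, and then undo them.
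\end{proof}

\section{The germs near a line}\label{sec:near}
In this section and the next, we assume that $\Omega$ has a line. Let $\tau$ be the shift, $(\tau y)_i=y_{i+1}$. Let $\X$ be a minimal nonempty closed set of lines with $\tau^2\X=\X$. Minimality gives the following recurrence property.
\begin{enumerate}[label=\rm(R)]
\item If $x\in\X$ and $O$ is an open set meeting $\X$, then $\tau^mx\in O$ for infinitely many positive and infinitely many negative even $m$.
\end{enumerate}
In particular, if $\xi^-_\Lambda$ vanishes at one germ of one line in $\X$, then it vanishes infinitely often on both tails of every line in $\X$.

The state $c$ has no zeros, so it allows no move. The next lemma creates zeros at the price of an error in $\Gamma''$.

\begin{lemma}\label{lem:zeros}
Let $x\in\X$ and $n\in\Z$. There is a nonzero balanced flow $\Lambda$ supported on $\{x_i:i>n\}$ such that $\xi^-_\Lambda$ vanishes at some germ of $x$, and $w_I(\xi^+_\Lambda)w_I(\xi^-_\Lambda)^{-1}\in\Gamma''$ whenever $\Lambda$ is inside $I$.
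\end{lemma}
\begin{proof}
Take a chart for $\{x_0,\ldots,x_4\}$. By (R), there are infinitely many even $j>n$, pairwise at least $10$ apart, such that $x_{j+l}$ is in $X_{x_l}$ for $0\le l\le4$. Call $[j,j+4]$ a window. The germs of a window have the same position. Different windows have different positions, since there are no edges between them. Choose three windows that are all rising or all falling, and for which $w_{[n,j-1]}(c)$ has the same even and odd sums. Let them start at $j_1,j_2,j_3$, in order of position.

For $\lambda\in W$ and nonempty $S\subseteq\{1,2,3\}$, let $\Lambda_0$ equal $\lambda$ on $\{x_l:l\in S\}$ and $0$ elsewhere. Let $\Lambda$ be the sum of the copies of $\Lambda_0$ in the windows $j_1$ and $j_3$. It is balanced. By \eqref{eq:chart}, $\xi^-_\Lambda$ is a copy of $c+\partial\Lambda_0$ on window $j_2$. It is a copy of $c$ on one of the windows $j_1,j_3$ and of $c+\partial\Lambda_0$ on the other, and $\xi^+_\Lambda$ has these two copies exchanged.

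Consider the even and odd sums of $\xi^-_\Lambda+c$ over the indices strictly between the windows $j_1$ and $j_3$. Each equals $\lambda$ times a linear function of the indicator of $S$ in $\GF(2)^3$. Choose $S$ so that both functions vanish, and let $\lambda=c(x_{\min S-1})$. Then $\Lambda\neq0$, and $\xi^-_\Lambda$ has a zero in window $j_2$.

From the first of these two windows on the line through the second, $\xi^-_\Lambda$ has word $ghg'$ and $\xi^+_\Lambda$ has word $g'hg$, where $\gamma=g'g^{-1}\in\Gamma'$. Our choices ensure that $gh\in\Gamma'$. The states agree elsewhere on $x$. So the quotient in the statement is conjugate to $\gamma\,(gh)\gamma^{-1}(gh)^{-1}\in\Gamma''$.
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $y$ be a line that has the same two tails as some $x\in\X$, up to indexing. If a germ $z$ is not on $y$ but has a neighbor on $y$, then $\kappa(z,z')=0$ for every germ $z'$.
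\end{lemma}
\begin{proof}
Suppose that $\kappa(z,z')=1$. Then $z'$ is not on $y$; let $E=\{z,z'\}$. We claim that $K=K(y,E,\theta)$ contains $\Gamma''$ for every $\theta$.

If $z'$ has a neighbor on $y$, then $\pi_{z'}\ne0$, so $z'$-arcs leave every $\phi$. Otherwise $\pi_{z'}=0$ and $\kappa(z',z)=1$. Then one $z$-arc leads from $0$ to a vertex at which the right side of \eqref{eq:arc} for $z'$ is zero, and $z'$-arcs leave that vertex. In both cases these $z'$-arcs exist for all $\lambda$. So the right side of \eqref{eq:arc} for $z$ takes every value at vertices reachable from $0$. Hence $C(K)$ contains $w(\eta+\lambda\nu_z)w(\eta)^{-1}$ for all $\eta$ and $\lambda$.

These elements are closed under conjugation, so they generate a normal subgroup $N$ of $\Gamma$. Let $i$ be the least index with $\nu_z(i)=1$, and write $w(\lambda\nu_z)=[\lambda]_i\,g$. In $\Gamma/N$, taking $\eta=0$ gives $[\lambda]_ig=1$, and taking $\eta=\mu\mathbf 1_{i+1}$ gives $[\lambda]_i[\mu]_{i+1}g=[\mu]_{i+1}$. So $\Gamma/N$ is abelian. Thus $\Gamma'\subseteq C(K)$, which proves the claim.

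Index $y$ so that it agrees with $x$ on the right tail, and take $\Lambda$ on that tail from Lemma~\ref{lem:zeros}. By (R) and Lemma~\ref{lem:junction}(ii), some play from $\xi^-_\Lambda$ has flow $\Lambda$. This contradicts Lemma~\ref{lem:noplay}.
\end{proof}

The $i$th \emph{layer} $L_i$ of a line $x$ is the set of germs adjacent to both $x_{i-1}$ and $x_{i+1}$. It is finite up to twins.

\begin{lemma}\label{lem:layers}
Let $x\in\X$. The layers of $x$ are disjoint, and the following hold:
\begin{enumerate}
\item For $i\ne j$, germs of $L_i$ and $L_j$ are adjacent if and only if $|i-j|=1$.
\item $L_i$ is either independent or the union of two independent sets that are complete to each other.
\item If a line contains a germ that belongs to or is adjacent to a layer, then it consists of one germ from each layer, in increasing or decreasing order.
\end{enumerate}
\end{lemma}
\begin{proof}
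Let $z$ be a germ off $x$ whose first and last neighbors on $x$ are $x_i$ and $x_j$. If $j=i+1$, then $\kappa(z,z)=1$, contrary to Lemma~\ref{lem:kappa}. If $j\ge i+3$, apply that lemma to the line $\ldots,x_i,z,x_j,\ldots$. For this line, $\kappa(x_{i+1},x_{i+1})=1$ if $x_{i+1}$ is adjacent to $z$, and $\kappa(x_{i+1},x_{i+2})=1$ otherwise. So this case is impossible too, and the layers are disjoint.

The remaining possibilities are listed below. In each, Lemma~\ref{lem:kappa} gives $\omega(z,\cdot)=\sum_l\pi_z(l)\,\omega(x_l,\cdot)$.
\[
\begin{array}{ll}
\text{neighbors of $z$ on $x$}&\text{support of }\pi_z\\\hline
x_{i-1},x_{i+1}&i\\
x_{i-1},x_i,x_{i+1}&i,\ i-1,\ i-3,\ i-5,\ldots\\
x_i&i-1,\ i-3,\ i-5,\ldots
\end{array}
\]
Thus the germs of $L_i$ not adjacent to $x_i$ have the same neighbors as $x_i$, and those adjacent to $x_i$ have the same neighbors as each other. This gives (ii). If $z\in L_i$ and $z'\in L_j$ with $j>i$, then the table gives $\omega(z,z')=\omega(x_i,z')$, which proves (i). The table also shows that every neighbor of a layer has a neighbor on $x$.

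Suppose that $z$ is of the third kind. Each neighbor of $z$ has a neighbor among $x_{i-1},x_{i-3},\ldots$. Reversing all lines gives another minimal set, so by symmetry it also has a neighbor among $x_{i+1},x_{i+3},\ldots$. Hence it belongs to $L_i$. Two non-adjacent germs of $L_i$ have the same neighbors, so $z$ is on no line.

It follows that a line $y$ as in (iii) is contained in the union of the layers. If $y$ had two germs in $L_i$, then by (i) it would have at most one germ in $L_{i-1}\cup L_{i+1}$, with both neighbors in $L_i$. Then $y$ would lie in three layers, which is impossible. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:parity}
Either all odd layers of all lines in $\X$ are independent, or all even layers are.
\end{lemma}
\begin{proof}
Suppose not. Then there are $x,x'\in\X$, a germ $z$ adjacent to $x_{i-1},x_i,x_{i+1}$ with $i$ even, and a germ $z'$ adjacent to $x'_{j-1},x'_j,x'_{j+1}$ with $j$ odd. We will split the error from Lemma~\ref{lem:zeros} in two, and remove one part with $z'$ and the other with $z$.

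Take $\Lambda_1$ for $x'$ from Lemma~\ref{lem:zeros}, and let $\xi=\xi^-_{\Lambda_1}$. Let $I=[i_0,i_1]$ be an interval of $x'$ such that $\Lambda_1$ is inside $I$ and $j\pm1$ are interior to $I$. We fix $i_0$ and will enlarge $i_1$. This changes neither the offset $\theta'$ of $\xi$ for $z'$ nor $g=w_I(\xi+\partial\Lambda_1)w_I(\xi)^{-1}\in\Gamma''$. Put $K'=K(x',\{z'\},\theta')$ and $K_\theta=K(x,\{z\},\theta)$ for $\theta\in W$.

We claim that $\Gamma''\subseteq K'K_\theta$ for every $\theta$. By Lemma~\ref{lem:junction}(i) and the table above, the group $C(K'K_\theta)$ contains
\[
h[\lambda]_1[\lambda]_0[\lambda]_1h^{-1}\ \text{ if $h$ has odd sum $\theta$,}\qquad h[\mu]_0[\mu]_1[\mu]_0h^{-1}\ \text{ if $h$ has even sum $\theta'$.}
\]
The second element has odd sum $\mu$, which is arbitrary. Conjugating by it, we obtain the first element for every $h\in\Gamma$. So $C(K'K_\theta)$ contains all conjugates of $W_0$, and hence $\Gamma'$. This proves the claim.

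For each $\theta$ choose $k_\theta\in K_\theta$ with $gk_\theta^{-1}\in K'$. Since $\xi$ has infinitely many zeros on both tails of $x'$, we can choose $i_1$ so that every $k_\theta w_I(\xi)$ has reduced length at most $|I|-3$. We can also choose a zero $q$ of $\xi$ on $x'$ to the left of $I$. Write $p_l=x'_l$ for $l\in I$, and let $R=\{p_l:l\in I\}\cup\{z',q\}$. By (R) and Lemma~\ref{lem:top}(ii), there is an even $m<i-1-i_1$ such that the germs $p_l^*=x_{l+m}$, for $l\in I$, satisfy the following:
\begin{itemize}
\item $p_l^*$ is neither equal nor adjacent to a member of $R$, and $b(p_l^*,r)=b(p_l,r)$ for all $r\in R$.
\item $p^*_l$ is in $X_{p_l}$, for a fixed chart for $\{p_l:l\in I\}$.
\end{itemize}
For a flow $\Lambda_2$ inside $I$, let $\Lambda_2^*$ be its copy on the germs $p_l^*$. Put $\Lambda=\Lambda_1+\Lambda_2+\Lambda_2^*$ and $\zeta=\xi^-_\Lambda+\partial(\Lambda_1+\Lambda_2)$. The flow $\Lambda$ is nonzero and balanced. By the first condition, $\xi^-_\Lambda=\xi+\partial\Lambda_2$ on $R$. In particular $\xi^-_\Lambda(q)=0$, so $\xi^-_\Lambda$ and $\zeta$ vanish infinitely often on both tails of $x$ and $x'$. By both conditions and \eqref{eq:chart}, the states $\zeta$ and $\zeta+\partial\Lambda_2^*$ on the germs $p_l^*$ are copies of $\xi$ and $\xi+\partial\Lambda_2$ on the germs $p_l$, in some order.

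The offset of $\zeta$ for $z$ on the interval $I^*=[i_0+m,i+2]$ of $x$ has the form $\theta+\sum_l a_l\Lambda_2(p_l)$, where $\theta\in W$ and $a_l\in\GF(2)$ do not depend on $\Lambda_2$. Choose $\Lambda_2$ so that
\[
w_I(\xi+\partial\Lambda_2)=k_\theta w_I(\xi)\qquad\text{and}\qquad\sum_la_l\Lambda_2(p_l)=0.
\]
The first equation can be solved because the word fits in $I$ and $k_\theta\in\Gamma'$. If some $a_l$ is nonzero, then there is room to write the word with a zero at $l$. Changing $\Lambda_2(p_l)$ then preserves the word and solves the second equation.

On $x'$, the state $\xi^-_\Lambda$ has offset $\theta'$, and adding $\partial(\Lambda_1+\Lambda_2)$ multiplies its word on $I$ by $gk_\theta^{-1}\in K'$. On $x$, the state $\zeta$ has offset $\theta$, and adding $\partial\Lambda_2^*$ multiplies its word on $I^*$ by $k_\theta^{\pm1}\in K_\theta$. Two applications of Lemma~\ref{lem:junction}(ii) give a play from $\xi^-_\Lambda$ with flow $\Lambda$, contrary to Lemma~\ref{lem:noplay}.
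\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:bands}
Replacing $\X$ by $\tau\X$ if necessary, we assume that all odd layers of lines in $\X$ are independent. Fix $x\in\X$. The proof has two parts. We first show that on any interval of $x$, the states $\xi^-_\Lambda$ and $\xi^+_\Lambda$ are tied together by boundedly many bands, like an interval exchange. We then use Higman's lemma to embed a short interval in a long one.

An \emph{end} is a pair $\alpha=(i,s)$ with $i\in\Z$ and $s\in\{+,-\}$. Its index is $i$, and its parity is that of $i$. We write $\alpha+d=(i+d,s)$ and $c_\alpha=c(x_i)$. Put $r_{(i,-)}(j)=b(x_i,x_j)$ and $r_{(i,+)}(j)=b(x_j,x_i)$. For a flow $\Lambda$ on $x$, we have
\[
\xi^s_\Lambda(x_i)=c(x_i)+\sum_jr_{(i,s)}(j)\Lambda(x_j).
\]
For $f:\Z\to\GF(2)$, let $\partial f(j)=f(j-1)+f(j+1)$. Given a space $D$ of such functions, $\equiv$ denotes congruence modulo $D$, and $\equiv_n$ denotes congruence after restriction to $[1,n]$.

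\begin{lemma}\label{lem:mates}
There are a finite-dimensional space $D$, functions $f_\alpha:\Z\to\GF(2)$ for all ends $\alpha$, and a constant $m_0$ such that the following hold:
\begin{enumerate}
\item $f_{(i,+)}+f_{(i,-)}\equiv\mathbf 1_i$ for all $i$.
\item $r_\alpha\equiv f_{\alpha-1}+f_{\alpha+1}$ for all odd $\alpha$.
\item For each $n$, all but at most $m_0$ ends $\alpha$ with index in $[1,n]$ have a \emph{mate}. This is an end $\beta$ with index in $[1,n]$ such that, for some $\delta=\pm1$ and $\varepsilon\in\GF(2)$,
\[
\alpha+d\ne\beta+\delta d\ \text{ and }\ f_{\alpha+d}\equiv_nf_{\beta+\delta d}\quad(d=-1,0,1),\qquad r_\alpha+r_\beta\equiv_n\varepsilon f_\alpha,
\]
where $\varepsilon=0$ unless both $\alpha$ and $\beta$ are even.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega_0$ be the closed set of germs on lines in $\X$. Let $y\in\X\cup\tau\X$ have layers $L_k$, and let $P$ represent the twin classes of $L_{-4}\cup\cdots\cup L_4$. Take the chart for $P$ from Lemma~\ref{lem:tight}, and let $X^k$ be the union of its parts $X_p$ with $p\in L_k$. Each $p\in P\cap L_k$ with $|k|\le3$ has a cell $N_p$ satisfying the following:
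\begin{enumerate}[label=\rm(\alph*)]
\item $b(q,r)=b(r,q)=b(p,r)$ if $q$ is in $N_p$ and $r\in\Omega_0$ is not in the chart.
\item If $x_i$ is in $N_p$, then one of $x_{i\pm1}$ is in $X^{k-1}$ and the other is in $X^{k+1}$.
\item If $x_i$ is in $N_p$ and $L_k$ is not independent, then $i$ is even.
\end{enumerate}
Indeed, (a) follows from Lemmas~\ref{lem:top}(i) and~\ref{lem:layers}(iii). If (b) failed for every cell of $p$, then the corresponding shifts $\tau^ix$ would have a cluster point $y'$ that violates (b) and has $y'_0$ a twin of $p$. This contradicts Lemma~\ref{lem:layers}(iii). If (c) failed for every cell, we would likewise obtain $y'\in\tau\X$ whose $0$th layer is not independent, contrary to our assumption.

Let $U$ be the interval given by Lemma~\ref{lem:tight}, and for $|k|\le3$ let $B^k=\{i:x_i\text{ is in }U\cap X^k\}$. Adjacent germs in the chart have the same position. So by (b), there are signs $\delta_i$ such that $i\mapsto i+k\delta_i$ is a position-preserving bijection from $B^0$ to $B^k$. Distinct members of $B^0$ have distinct positions, as otherwise they would have the same two neighbors on $x$. We order each $B^k$ by position.

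For an end $\alpha=(i,s)$ with $i\in B^k$, let $f^k_\alpha$ be the indicator of the following initial segment of $B^k$. It contains all members before $i$ and none after $i$. It contains $i$ exactly when $s=+$ and $x_i$ is rising, or $s=-$ and $x_i$ is falling. Let $|k|\le2$ and $p=x_i^\circ$. By (a), \eqref{eq:chart}, and Lemma~\ref{lem:layers}(i),
\begin{equation}\label{eq:row}
r_\alpha=d_p+\partial f^k_\alpha+h_\alpha,\qquad \partial f^k_\alpha=f^{k+1}_{\alpha\pm1}+f^{k-1}_{\alpha\mp1}
\end{equation}
for one choice of signs. Here $d_p(j)=b(p,x_j^\circ)$ if $x_j$ is in $U$, and $d_p(j)=b(p,x_j)$ otherwise. The function $h_\alpha$ equals $f^k_\alpha$ on those $j\in B^k$ for which $x_j^\circ$ is adjacent to $p$, and is zero elsewhere. By (c), $h_\alpha=0$ if $\alpha$ is odd.

The germ $y_0$ is in $U\cap X^0$. Since $\Omega_0$ is compact, finitely many of these constructions have sets $B^0$ that cover $\Z$; we keep only those. Let $D_0$ be spanned by their functions $d_p$. Put $D_1=D_0+\partial^{-1}D_0$ and $D=D_1+\partial^{-1}D_1$. These spaces are finite-dimensional because $\ker\partial$ has dimension $2$.

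For odd $\alpha$ and $|k|\le2$, the first equation of \eqref{eq:row} shows that modulo $D_1$, the function $f^k_\alpha$ depends on neither $k$ nor the construction. For even $\alpha$ and $|k|\le1$, the second equation now shows the same modulo $D$. Let $f_\alpha$ be any of the functions $f^0_\alpha$. Then (i) and (ii) hold.

For (iii), let $i$ and $j$ be consecutive in the order of $B^0\cap[0,n+1]$, with $i$ first. Let $\alpha$ be the end with index $i$ whose segment contains $i$, and let $\beta$ be the end with index $j$ whose segment does not contain $j$. Then $f^0_\alpha=f^0_\beta$ on $[0,n+1]$. So $f^d_{\alpha+d\delta_i}=f^d_{\beta+d\delta_j}$ on $[1,n]$ for $|d|\le1$, and these two ends have different indices. By Lemma~\ref{lem:layers}(ii), $h_\alpha+h_\beta$ equals $f^0_\alpha$ on $[1,n]$ if $x_i^\circ$ and $x_j^\circ$ are adjacent, and equals $0$ there otherwise. In the former case $i$ and $j$ are even by (c). Thus $\alpha$ and $\beta$ are mates, with $\delta=\delta_i\delta_j$, provided that $i,j\in[1,n]$. This misses only boundedly many ends for each set $B^0$.
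\end{proof}

The \emph{rows} of size $n$ are the two sequences $(0,s),\ldots,(n+1,s)$ for $s=\pm$. A \emph{band} consists of two disjoint intervals $\alpha_1,\ldots,\alpha_\ell$ and $\beta_1,\ldots,\beta_\ell$ of the rows, its \emph{sides}, where $\alpha_{k+1}=\alpha_k+1$ and $\beta_{k+1}=\beta_k+\delta$ for a fixed $\delta=\pm1$. Its \emph{columns} are the pairs $(\alpha_k,\beta_k)$. Each column has a coefficient $\varepsilon_k\in\GF(2)$, which is zero if $\alpha_k$ is odd. A function $u$ on the rows \emph{obeys} the band if
\begin{equation}\label{eq:band}
u(\beta_k)=u(\alpha_k)+\varepsilon_k\sum_{l<k,\ \alpha_l\text{ odd}}u(\alpha_l)\qquad(1\le k\le\ell).
\end{equation}

\begin{lemma}\label{lem:bands}
There is $m$ such that for each $n$, the rows of size $n$ can be partitioned into at most $m$ bands and single ends, and there are $m$ homogeneous linear equations over $\GF(2)$, with the following property. If a $W$-valued function $u$ on the rows obeys the bands and satisfies the equations, then there is a balanced flow $\Lambda$ inside $[0,n+1]$ such that $\xi^s_\Lambda(x_i)=c(x_i)+u(i,s)$ for all ends $(i,s)$ of the rows.
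\end{lemma}
\begin{proof}
Here ``bounded'' means bounded independently of $n$. Divide the ends with index in $[1,n]$ into classes according to the relation $f_\alpha\equiv_nf_\beta$. Form a multigraph on the classes in which edge $i$ joins the classes of $(i,+)$ and $(i,-)$. By Lemma~\ref{lem:mates}(i), its cycle space has dimension at most $\dim D$. By Lemma~\ref{lem:mates}(iii), it has at most $m_0$ vertices of degree $1$. So the degrees exceeding $2$ have a bounded sum, and all but boundedly many ends are in classes of size $2$.

Call $\alpha$ \emph{good} if it has a mate $\beta$ such that $\{\alpha+d,\beta+\delta d\}$ is a class for $d=-1,0,1$. All but boundedly many ends are good, and the mate of a good end is good. Consecutive good ends have the same $\delta$. So taking mates maps each maximal interval of good ends onto such an interval, by a translation or a reflection. An interval mapped to itself is reflected without a fixed point, and we cut it in half. We obtain boundedly many bands, with $\varepsilon_k$ given by Lemma~\ref{lem:mates}(iii), and boundedly many single ends.

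Consider the vectors $\Lambda\in\GF(2)^{[1,n]}$ that are orthogonal to $D$, to the coordinates of $i\mapsto c(x_i)$, and, for each band, to $f_\alpha$ where $\alpha$ is the even one of $\alpha_1-1$ and $\alpha_1$. Let $\mathcal C$ be the space of the resulting functions $u(\alpha)=\langle r_\alpha,\Lambda\rangle$. Since $u(i,+)+u(i,-)=\partial\Lambda(i)$, we can recover $\Lambda$ from $u$. Hence $\dim\mathcal C\ge n-O(1)$.

By Lemma~\ref{lem:mates}(ii), $\langle f_{\alpha_k},\Lambda\rangle$ equals the sum in \eqref{eq:band} whenever $\alpha_k$ is even. So every member of $\mathcal C$ obeys the bands. The $\GF(2)$-valued functions obeying the bands form a space of dimension at most $n+O(1)$. Therefore boundedly many equations define $\mathcal C$ within it. Apply this to each coordinate of a $W$-valued function.
\end{proof}

\begin{proposition}\label{prop:noline}
$\Omega$ has no line.
\end{proposition}
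\begin{proof}
Suppose otherwise, and use Lemma~\ref{lem:bands} for every $n$. Let $C_\alpha\in\GF(2)^m$ list the coefficients of $u(\alpha)$ in the $m$ equations.

We associate with each column $(\alpha,\beta)$, with coefficient $\varepsilon$, a permutation of the finite set $W^3\times(\GF(2)^m\otimes W)$. Given $(F,\sigma_1,\sigma_2,\Sigma)$ in this set, define
\begin{equation}\label{eq:idle}
\begin{aligned}
&u(\alpha)=u(\beta)=c_\alpha&&\text{if $\alpha$ is odd,}\\
&u(\beta)=c_\beta,\quad u(\alpha)=c_\beta+\varepsilon F&&\text{if $\alpha$ is even.}
\end{aligned}
\end{equation}
Then add $u(\alpha)$ to $F$ if $\alpha$ is odd, add $c_\alpha+u(\alpha)$ to $\sigma_1$, add $c_\beta+u(\beta)$ to $\sigma_2$, and add $C_\alpha\otimes u(\alpha)+C_\beta\otimes u(\beta)$ to $\Sigma$. This is a permutation, because $F$ changes by a constant and the other coordinates change by functions of $F$.

In a band, let $g_k$ be the composite of the permutations of the first $k$ columns. Label the $k$th column by $g_{k-1}$, $g_k$, and the colors and parities of its two ends. The \emph{shape} for $n$ records the order in which the sides and single ends occur in each row, and which sides form a band and in which roles. It also records $\delta$ and $g_\ell$ for each band, and the color and parity of each single end. There are finitely many shapes and labels. By Higman's lemma, there are $n<n'$ with the same shape such that the label sequence of each band for $n$ is a subsequence of that of the corresponding band for $n'$.

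Fix these subsequences, and call a maximal run of unused columns for $n'$ a \emph{gap}. The labels and the shape ensure that the composite of the permutations along each gap is the identity. Define $u$ on the rows of size $n'$ as follows. It is zero outside the gaps. In each gap, start from $(0,0,0,0)$ and apply \eqref{eq:idle} column by column. Each gap finishes at $(0,0,0,0)$.

Since $F$ returns to zero, $u$ obeys the bands. Since $\Sigma$ returns to zero, $u$ satisfies the equations. In a gap, $c+u$ vanishes at every other end of each side. So the two sides of the gap have words that lie in single factors of $\Gamma$. These words are the final values of $\sigma_1$ and $\sigma_2$, and so are trivial. Deleting the gaps from either row leaves the colors and parities of the row of size $n$.

Let $\Lambda$ be the balanced flow given by Lemma~\ref{lem:bands}, and let $I=[0,n'+1]$. We have shown that
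\[
w_I(\xi^-_\Lambda)=w_{[0,n+1]}(c)=w_I(\xi^+_\Lambda).
\]
There is a gap because $n<n'$, and colors are nonzero. So $u\ne0$ and $\Lambda\neq0$. By Lemma~\ref{lem:word}, some play from $\xi^-_\Lambda$ has flow $\Lambda$, contrary to Lemma~\ref{lem:noplay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that for each $n$ there is a finite rigid $W$-colored graph $G_n$ that is not an $n$-letter graph. Let $G$ be their ultraproduct over a non-principal ultrafilter. Then $G$ is infinite. It is rigid, since a null function has finite support and would transfer to almost all $G_n$. By Proposition~\ref{prop:noline} and Lemma~\ref{lem:noline}, $G$ is a $k$-letter graph for some $k$. By Lemma~\ref{lem:pet}, some fixed finite graph that is not a $k$-letter graph is an induced subgraph of almost all $G_n$. It is then an induced subgraph of $G$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:fragile}}\label{sec:final}
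Lemma~\ref{lem:null} and Theorem~\ref{thm:rigid} give the following.

\begin{proposition}\label{prop:pivot}
For every $t$ there is $k$ such that if $T\subseteq V(G)$, $|T|\le t$, and $G\setminus T$ is not a $k$-letter graph, then $(G\wedge X)[T]=G[T]$ for some nonempty $X\subseteq V(G)-T$ with $A[X]$ nonsingular.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fragile}]
Let $T=V(H)$, and choose $Y$ with $(G\wedge Y)[T]=H$. Apply Proposition~\ref{prop:pivot} to $G\wedge Y$. If it gives a set $X$, then also $(G\wedge(X\triangle Y))[T]=H$. Any $v\in X$ belongs to exactly one of $Y$ and $X\triangle Y$, so (i) holds by (P3). Otherwise $(G\wedge Y)\setminus T$ is a $k$-letter graph. Putting $T$ first and recording the neighbors in $T$ of each vertex shows that $G\wedge Y$ is a $(2^tk+t)$-letter graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first treat two graphs $H_1$ and $H_2$. Put $T_0=V(H_1)\cup V(H_2)$. Call $G$ \emph{minimal} if it has $H_1$ and $H_2$ as pivot-minors but none of its pivot-minors with fewer vertices does. We claim that minimal graphs have bounded size.

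Let $G$ be minimal. After pivoting, we may assume that $G[V(H_1)]=H_1$. Choose $Y$ with $(G\wedge Y)[V(H_2)]=H_2$, and let $v\in V(G)-T_0$. As $G\setminus v$ contains $H_1$, it does not contain $H_2$. By (P3), $v\in Y$, and so $G/v$ contains $H_2$. Hence $G/v$ does not contain $H_1$. By (P3) again, there is no set $X$ as in Proposition~\ref{prop:pivot} for $T_0$. So $G\setminus T_0$ is a $k$-letter graph, where $k$ depends only on $|T_0|$.

Suppose that there are such graphs $G_1,G_2,\ldots$ of increasing size. We may assume that they agree on $T_0$ and that the graphs $G_i\setminus T_0$ use the same letters and the same adjacency rule. Add to each letter the set of neighbors of its vertex in $T_0$. By Higman's lemma, for some $i<j$ there is an isomorphism from $G_i$ to a proper induced subgraph of $G_j$ that fixes each vertex of $T_0$. This subgraph has $H_1$ and $H_2$ as pivot-minors, contrary to the minimality of $G_j$. This proves the claim.

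There are finitely many pairs $(H_1,H_2)$ of each size up to renaming vertices. So any two pivot-minors of a graph are pivot-minors of a third, whose size is bounded in terms of theirs. The number of graphs on subsets of $T$ is bounded in terms of $t$. Applying the last statement successively to those that are pivot-minors of $G$ proves the theorem.
\end{proof}

\paragraph{Unique linkages}
Finally, we recover the Unique Linkage Theorem. Suppose that a graph $R$ has disjoint paths $P_1,\ldots,P_h$ that cover its vertices, where $P_i$ joins $s_i$ and $t_i$, and that no other family of disjoint paths joins these pairs. Add a vertex $r$ and the set $T$ of $2h$ edges $rs_i$ and $rt_i$. Let $G$ be the fundamental graph of the spanning tree $B$ formed by the paths and the edges $rs_i$.

A set $X$ as in Proposition~\ref{prop:pivot} would give another spanning tree $B\triangle X$ in which $s_i$ and $t_i$ lie in the same branch at $r$, with different branches for different $i$. This tree would contain all $P_i$ by uniqueness, and so would equal $B$. Hence $G$ has rank-width bounded in terms of $h$. The rank-width of $G$ is one less than the branch-width of the cycle matroid~\cite{Oum05}, which equals the branch-width of the graph~\cite{MT}. So $R$ has tree-width bounded in terms of $h$.

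\end{document}
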